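# Parity and the critical phase of the two-bath spin-boson model: A rigorous bound on the critical spectral exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-boson model with equal diagonal and off-diagonal coupling to two sub-Ohmic baths is studied without approximation. The spin is proved to be localized at every nonzero coupling for all spectral exponents $s\le 0.648$. The critical phase therefore has a threshold $s^*>0.648$, which excludes the variational estimate $0.49(1)$ and the mean-field value $1/2$. The spontaneous polarization in this range stays bounded away from zero as the coupling tends to zero. The proof compares two bounds on the parity of one bath, of which the main one is a variational inequality with a squeezed Gaussian trial state. For larger $s$, the same inequality confines the low-frequency susceptibility of any nonlocalized state to an explicit window.

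## I. INTRODUCTION

A two-level system coupled to a gapless set of oscillators is the standard setting for dissipative quantum phase transitions [1]. With one bath, the model is equivalent to a long-range Ising ferromagnet, and its localization transition is accessible to rigorous methods [2,3]. Two baths coupled to noncommuting spin components compete with each other. For identical baths with spectral density $J(\omega)\propto\alpha\omega^s$, perturbative renormalization predicts a "critical phase" near $s=1$, with no static moment and with spin correlations decaying as $\tau^{-(1-s)}$ [4].

This phase is believed to exist only above a threshold $s^*$, and two incompatible values have been reported.

- Matrix-product-state calculations gave $s^*\approx0.75$–$0.76$ [5,6]. The most precise result, from Weber's quantum Monte Carlo study, is $0.7706(1)$ [7].
- A mean-field analysis gave $s^*=1/2$ [8]. Zhou, Chen, Xu, Chernyak and Zhao then obtained $0.49(1)$ from symmetry parameters of a multi-$\mathrm D_1$ trial state [9].

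The disappearance of the phase is attributed to the annihilation of two fixed points, which has been derived in the large-spin limit of the three-bath model [10]. For spin $1/2$ and two baths, I know of no published proof that decides between the two values.

The aim of this paper is to supply such a proof. The model is shown to be localized for all $\alpha>0$ whenever $s<s_0$, where $s_0$ solves an explicit equation and $0.648<s_0<0.649$. This disproves the main result of Ref. [9] for the continuous bath. The bound is consistent with the Monte Carlo value but does not reach it, and no upper bound on $s^*$ is claimed.

The argument uses the parity symmetry considered in Refs. [8,9], which makes a spin flip in the ground state equivalent to a reflection of one bath. Without localization, the expectation of this reflection must decay at a definite rate as lower frequencies are included. A variational inequality shows that it cannot decay that fast when $s<s_0$.

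Section II defines the model, states the results and introduces the variational inequality. Section III derives exact bounds for finitely many modes. Section IV passes to the continuous spectral density and completes the proofs. Section V concludes.

## II. METHODOLOGY

### A. Model

At zero bias and tunneling the Hamiltonian is

$$
H=\sum_l\Big[\omega_l\big(a_l^\dagger a_l+b_l^\dagger b_l\big)-g_l\,\sigma_z\big(a_l+a_l^\dagger\big)-g_l\,\sigma_x\big(b_l+b_l^\dagger\big)\Big],
\tag{1}
$$

with finitely many frequencies $\omega_l\in(0,1]$ and couplings $g_l>0$. The continuous bath has

$$
j(\omega)=\tfrac14J(\omega)=\tfrac{\alpha}{2}\,\omega^s,\qquad 0<\omega\le1,\quad 0<s<1 .
$$

This is the normalization of Ref. [9], with $g_l=\lambda_l/2$ and $\omega_c=1$. The sign of the couplings can be changed by a unitary transformation.

The continuum is approached through any sequence $H_N$ of such Hamiltonians for which

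$$
\sum_l\frac{g_l^2}{\omega_l}\,\delta_{\omega_l}\ \longrightarrow\ \frac{j(\omega)}{\omega}\,d\omega\qquad\text{weakly on }[0,1].
\tag{2}
$$

The usual logarithmic discretization satisfies Eq. (2) when the discretization factor tends to one and the lowest frequency tends to zero.

Let $\psi$ be a ground state with energy $E$, and put $\tilde H=H-E$. Let $\rho_N$ be the spectral measure of $\tilde H$ in the vector $\sigma_z\psi$. It does not depend on the choice of $\psi$ (Sec. II B), and the sequence $\rho_N$ is tight (Sec. III A). For any limit point $\rho$, define

$$
C(\tau)=\int e^{-\varepsilon|\tau|}\rho(d\varepsilon),\qquad
\chi(\nu)=\int\frac{2\varepsilon\,\rho(d\varepsilon)}{\varepsilon^2+\nu^2},\qquad
m^2=\rho(\{0\})=C(\infty).
$$

These are the imaginary-time spin correlation, the susceptibility at imaginary frequency $\nu>0$, and the squared static moment. The localized phase has $m>0$ and the critical phase has $m=0$. The threshold $s^*$ is the infimum of the exponents for which $m=0$ occurs at some $\alpha>0$.

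To state the results, put $S=\sin(\pi s/2)$ and define

$$
\mathcal J(\zeta)=\int_0^\infty\frac{dy}{\cosh y-\zeta}=\frac{\arccos(-\zeta)}{\sqrt{1-\zeta^2}},
$$

$$
\Phi_s(r)=\frac{2rS}{\pi^2}\Big[\mathcal J(S)-\mathcal J\big((2r-1)S\big)\Big],\qquad 0\le r\le1 .
\tag{3}
$$

**Theorem 1.** *The equation $\max_r\Phi_s(r)=1-s$ has a unique solution $s_0$, and $0.648<s_0<0.649$. For each $s<s_0$ there is $m_0(s)>0$ such that, for every $\alpha>0$ and every limit point $\rho$,*

$$
m\ \ge\ m_0(s)\min\{1,\alpha^{-1/2}\}.
\tag{4}
$$

*For every $h>0$, the same lower bound holds for $\liminf_N\langle\sigma_z\rangle$ in the ground states of $H_N-h\sigma_z$. In particular, $s^*\ge s_0>0.648$.*

The second result concerns a dimensionless amplitude and its average over logarithmic scales,

$$
r(\nu)=\frac{\pi\alpha}{2S}\,\nu^s\chi(\nu),\qquad
\bar r_L=\frac1L\int_{\Omega e^{-L}}^{\Omega}r(\nu)\frac{d\nu}{\nu},\qquad
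\Omega=\min\{1,\alpha^{1/(1-s)}\}.
\tag{5}
$$

**Theorem 2.** *Let $0<s<1$ and $\alpha>0$, and suppose that $m=0$. Then every limit point $\bar r$ of $\bar r_L$ as $L\to\infty$ lies in $[0,1]$ and satisfies $\Phi_s(\bar r)\ge1-s$.*

### B. Ground state symmetry

The parity operators

$$
\mathcal P_x=\sigma_x(-1)^{\sum_l a_l^\dagger a_l},\qquad
\mathcal P_z=\sigma_z(-1)^{\sum_l b_l^\dagger b_l}
$$

commute with $H$ and anticommute with each other [8,9].

Represent the diagonal bath by the coordinates $q_l=a_l+a_l^\dagger$, so that $a_l=q_l/2+\partial_l$. Represent the off-diagonal bath by its occupation numbers $\mathbf n$, and the spin by the eigenvalue $\sigma$ of $\sigma_z$. Let $\mathcal K$ be the convex cone of vectors whose components have the form

$$
\psi(q,\sigma,\mathbf n)=\int e^{-|q-y|^2/4}\,\kappa_{\sigma,\mathbf n}(dy),
\tag{6}
$$

where each $\kappa_{\sigma,\mathbf n}$ is a positive measure on the cube $|y_l|\le2g_l/\omega_l$. This cone is closed. Indeed, the overlap of a component with $e^{-|q|^2/4}$ bounds the mass of its measure, and measures of bounded mass on the cube form a weakly compact set.

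**Lemma 1.** *The ground level of $H$ is exactly twofold degenerate. It contains a normalized $\psi\in\mathcal K$ with $\mathcal P_x\psi=\psi$. For all normalized ground states, the vectors $\sigma_z\psi$ and $\sigma_x\psi$ have one and the same spectral measure.*

*Proof.* Write $H=H_0-V$ with $V=\sigma_x\sum_lg_l(b_l+b_l^\dagger)$. The operator $V$ does not act on $q$ and has nonnegative matrix elements in $(\sigma,\mathbf n)$.

The semigroup $e^{-tH_0}$ is diagonal in $(\sigma,\mathbf n)$ and has a strictly positive kernel in $q$. It maps the Gaussian centered at $y$ to a positive multiple of the Gaussian centered at

$$
y_l'=e^{-\omega_lt}y_l+(1-e^{-\omega_lt})\,2\sigma g_l/\omega_l ,
$$

which again lies in the cube. The Dyson series in $V$ converges because $\|Ve^{-tH_0}\|=O(t^{-1/2})$ for small $t$. Every term preserves $\mathcal K$, and hence so does $e^{-tH}$.

Within a sector of $\mathcal P_z$, powers of $V$ connect all labels $(\sigma,\mathbf n)$. Thus $e^{-tH}$ is positivity improving there, and the Perron–Frobenius theorem gives a unique, strictly positive lowest state. Since $\mathcal P_x$ exchanges the two sectors, the ground level is a doublet.

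Its member $\psi_+$ with $\mathcal P_z=1$ is a positive multiple of $\lim_{t\to\infty}e^{-t\tilde H}v$, for any nonzero $v\in\mathcal K$ in that sector. Hence $\psi_+\in\mathcal K$. As $\mathcal P_x$ preserves $\mathcal K$, one can take $\psi=(\psi_++\mathcal P_x\psi_+)/\sqrt2$.

For bounded $f$, the operators $\sigma_zf(\tilde H)\sigma_z$ and $\sigma_xf(\tilde H)\sigma_x$ commute with both parities. Their compressions to the doublet are therefore scalars. The two scalars agree because $H$ is invariant under exchanging the baths together with $\sigma_x\leftrightarrow\sigma_z$. ∎

From now on $\psi$ denotes the real state of Lemma 1. As an eigenfunction of finitely many oscillators with linear coupling, it lies in the domain of every polynomial in the boson operators.

### C. Variational method

The expectation of a reflection will be estimated with a symmetric Gaussian trial density. Let $p$ be a positive probability density on $\mathbb R^d$ and let $\gamma$ be an even one. Jensen's inequality gives

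$$
\int\sqrt{p(q)p(-q)}\,dq\ \ge\ \exp\int\gamma(q)\ln\frac{\sqrt{p(q)p(-q)}}{\gamma(q)}\,dq
=\exp\Big(-\int\gamma\ln\frac{\gamma}{p}\Big).
\tag{7}
$$

The exponent is an average under $\gamma$, whereas sum rules control averages under $p$. The next lemma bounds the first kind of average by the second.

Its proof uses the triangular map of Knothe [11], as in Talagrand's transport inequality [12], and an integration by parts in the manner of Cordero-Erausquin [13]. For $W=1$ the lemma follows from convexity and Talagrand's inequality. The freedom to choose a matrix $W$ is what leads to the value of $s_0$.

**Lemma 2.** *Let $p$ be a mixture of Gaussian densities on $\mathbb R^d$ with unit covariance and bounded centers. Let $\gamma$ be the centered Gaussian density with covariance matrix $W\ge1$. Then*

$$
\int\gamma\ln\frac\gamma p\ \le\ \frac12\int p\,\big|q+W\nabla\ln p\big|^2 .
\tag{8}
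$$

*Proof.* Rotate the axes so that $W$ is diagonal, with entries $W_i\ge1$. Let $q$ have law $p$, and let $\xi=T(q)$ be its image under the Knothe map to $\gamma$. That is, $T_i(q_1,\dots,q_i)$ is the increasing map in $q_i$ that sends the conditional law of $q_i$, given the earlier coordinates, to the normal law of variance $W_i$. Put $\Delta=q-\xi$ and $t_i=\partial_iT_i>0$. Then $p(q)=\gamma(\xi)\prod_it_i$.

Each conditional law is a mixture of unit Gaussians with centers in a fixed bounded interval. Hence $T_i/\sqrt{W_i}-q_i$ is bounded and $|\ln t_i|\le\mathrm{const}\,(1+|q_i|)$. Also, $q+\nabla\ln p$ is bounded. All expectations below are therefore finite, and there are no boundary terms. Integration by parts, first in $q_i$ and then in $\xi_i$, gives

$$
\mathbb E[\Delta_i\,\partial_i\ln p(q)]=\mathbb E[t_i-1],\qquad
\mathbb E[\Delta_i\xi_i]=W_i\,\mathbb E[t_i^{-1}-1].
\tag{9}
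$$

The function $\ln p+|q|^2/2$ is the logarithm of a Laplace transform and is thus convex. It follows that

$$
\ln p(\xi)\ge\ln p(q)-\Delta\cdot\nabla\ln p(q)-\tfrac12|\Delta|^2 .
\tag{10}
$$

Use this together with Eq. (9) and $-\ln t\le t^{-1}-1$. The result is

$$
\int\gamma\ln\frac\gamma p=\mathbb E[\ln\gamma(\xi)-\ln p(\xi)]
\le\sum_i\mathbb E[t_i+t_i^{-1}-2]+\tfrac12\mathbb E|\Delta|^2 .
$$

Now put $w=q+W\nabla\ln p(q)$, so that $w-\Delta=\xi+W\nabla\ln p(q)$. By Eq. (9),

$$
\mathbb E[\Delta\cdot(w-\Delta)]=\sum_iW_i\,\mathbb E[t_i+t_i^{-1}-2]\ \ge\ \sum_i\mathbb E[t_i+t_i^{-1}-2],
$$

since every term is nonnegative. The left side of Eq. (8) is therefore at most

$$
\mathbb E[\Delta\cdot(w-\Delta)]+\tfrac12\mathbb E|\Delta|^2=\tfrac12\mathbb E|w|^2-\tfrac12\mathbb E|w-\Delta|^2\le\tfrac12\mathbb E|w|^2 .\qquad∎
$$

## III. FINITELY MANY MODES

The index $N$ is suppressed in this section.

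### A. Sum rules

Define a probability measure $\mu$ on $[0,\infty)$ by $C(\tau)=\int\cos(\nu\tau)\,\mu(d\nu)$. Explicitly,

$$
\mu(d\nu)=\rho(\{0\})\,\delta_0(d\nu)+\chi(\nu)\frac{d\nu}{\pi}.
$$

The Laplace transform of $C$ is

$$
G(\omega)=\int\frac{\rho(d\varepsilon)}{\varepsilon+\omega}=\int\frac{\omega\,\mu(d\nu)}{\omega^2+\nu^2}.
\tag{11}
$$

The commutator $[H,a_l]=-\omega_la_l+g_l\sigma_z$ gives

$$
a_l\psi=g_l(\tilde H+\omega_l)^{-1}\sigma_z\psi,\qquad\langle\sigma_za_l\rangle=g_lG(\omega_l).
\tag{12}
$$

The same relations hold for $b_l$ and $\sigma_x$. Therefore

$$
\int\varepsilon\,\rho(d\varepsilon)=\langle\sigma_zH\sigma_z-H\rangle=4\sum_lg_l^2G(\omega_l)\le4\sum_l\frac{g_l^2}{\omega_l}.
$$

This is bounded in $N$ by Eq. (2), which proves tightness.

Equation (12) and the identity $\langle[H,a_la_{l'}]\rangle=0$ also give

$$
\langle a_l^\dagger a_{l'}\rangle=g_lg_{l'}\frac{G(\omega_{l'})-G(\omega_l)}{\omega_l-\omega_{l'}},\qquad
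\langle a_la_{l'}\rangle=g_lg_{l'}\frac{G(\omega_l)+G(\omega_{l'})}{\omega_l+\omega_{l'}},
$$

where the first quotient is read as $-G'$ at equal frequencies. Put $P_l=a_l^\dagger-a_l=-2\partial_l$ and introduce the vectors

$$
(u_\nu)_l=\frac{2g_l\omega_l}{\omega_l^2+\nu^2},\qquad (v_\nu)_l=\frac{2g_l\nu}{\omega_l^2+\nu^2}.
$$

Inserting Eq. (11), one finds

$$
\begin{aligned}
\langle q_l\psi,q_{l'}\psi\rangle&=\delta_{ll'}+\int(u_\nu)_l(u_\nu)_{l'}\,\mu(d\nu),\\
\langle P_l\psi,P_{l'}\psi\rangle&=\delta_{ll'}-\int(v_\nu)_l(v_\nu)_{l'}\,\mu(d\nu).
\end{aligned}
\tag{13}
$$

Since $\psi$ is real, integration by parts gives

$$
\langle q_l\psi,P_{l'}\psi\rangle=\delta_{ll'},\qquad\langle\sigma_z\psi,P_l\psi\rangle=0 .
\tag{14}
$$

### B. Infrared bound

The following estimate is of the standard infrared-bound type [14]. A direct proof is included.

**Lemma 3.** *For $\nu>0$,*

$$
\chi(\nu)\le\frac1{D(\nu)},\qquad D(\nu)=\sum_l\frac{2g_l^2\nu^2}{\omega_l(\omega_l^2+\nu^2)} .
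\tag{15}
$$

*Proof.* Use the nonnegative form $(f,f')=\langle f,\tilde Hf'\rangle$. The operator $R=(\tilde H^2+\nu^2)^{-1}$ is symmetric for this form and satisfies $(f,Rf)\le(f,f)/\nu^2$. Put $x_l=q_l\psi$ and $y=\sigma_z\psi$, so that $\chi=2(y,Ry)$. The commutation relations give

$$
\tilde Hx_l=\omega_lP_l\psi,\qquad\tilde H^2x_l=\omega_l^2x_l-2\omega_lg_ly .
$$

The first identity and Eq. (14) imply $(x_{l'},x_l)=\omega_l\delta_{ll'}$ and $(y,x_l)=0$. The second implies

$$
Rx_l=\frac{x_l}{\omega_l^2+\nu^2}+2e_lRy,\qquad e_l=\frac{\omega_lg_l}{\omega_l^2+\nu^2}.
$$

Hence $(y,Rx_l)=e_l\chi$, and

$$
(x_{l'},Rx_l)=\frac{\omega_l\delta_{ll'}}{\omega_l^2+\nu^2}+2e_le_{l'}\chi .
$$

For $f=\sum_l\nu^2g_l\omega_l^{-2}x_l$, the inequality $(f,Rf)\le(f,f)/\nu^2$ now reads $2\chi\,(D/2)^2\le D/2$. ∎

### C. Parity of the fast modes

Fix a frequency $\omega_*$. Let $\Pi_>$ be the parity of the $a$ modes with $\omega_l>\omega_*$, called the fast modes. Let $\Pi_<$ be the parity of the remaining $a$ modes.

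**Lemma 4.** *For every real symmetric matrix $B\ge0$ on the fast modes,*

$$
-2\ln\langle\Pi_>\rangle\le\operatorname{tr}B^2+\int\Big(|u_\nu|^2-|(1+B)v_\nu|^2\Big)\mu(d\nu),
\tag{16}
$$

*where the vectors are restricted to the fast modes. In the opposite direction,*

$$
\langle\Pi_>\rangle^2\le G(\omega_*)\Big[\omega_*+4\sum_{\omega_l\le\omega_*}g_l^2G(\omega_l)\Big].
\tag{17}
$$

*Proof.* Let $q$ now denote the fast coordinates only, and let $X$ collect all other variables. Write $\psi^2=\varrho(X)\,p_X(q)$, where $p_X$ is normalized and $\varrho$ is the marginal density of $X$. By Eq. (6), $p_X$ is a mixture of unit Gaussians with bounded centers. Moreover,

$$
\langle\Pi_>\rangle=\int dX\,\varrho(X)\int dq\,\sqrt{p_X(q)p_X(-q)} .
$$

Apply Eqs. (7) and (8) with $W=1+B$, and then Jensen's inequality in $X$. Since $\psi\,\nabla\ln p_X=-P\psi$, this gives

$$
-2\ln\langle\Pi_>\rangle\le\sum_{\omega_l>\omega_*}\big\|(q-WP)_l\,\psi\big\|^2 .
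$$

Expanding the right side with Eqs. (13) and (14) yields Eq. (16).

For the other bound, $\mathcal P_x\psi=\psi$ gives $\sigma_x\psi=\Pi_<\Pi_>\psi$. Thus $\langle\Pi_>\rangle=\langle\Pi_<\psi,\sigma_x\psi\rangle$. The Cauchy–Schwarz inequality, used as in Bogoliubov's inequality, gives

$$
\langle\Pi_>\rangle^2\le\langle\sigma_x\psi,(\tilde H+\omega_*)^{-1}\sigma_x\psi\rangle\;\langle\Pi_<\psi,(\tilde H+\omega_*)\Pi_<\psi\rangle .
$$

The first factor is $G(\omega_*)$ by Lemma 1. The second follows from Eq. (12) and

$$
\Pi_<H\Pi_<-H=2\sigma_z\sum_{\omega_l\le\omega_*}g_lq_l .\qquad∎
$$

A related lower bound on the parity in terms of the boson number is known for mixtures of single-mode Gaussian states [15]. Equation (16) does not require the reduced state of the bath to be such a mixture.

## IV. CONTINUOUS SPECTRAL DENSITIES

Pass to a subsequence along which $\rho_N\to\rho$. Then $\mu_N\to\mu$ weakly, and $\chi_N$ and $G_N$ converge at positive arguments. Below, $K$ denotes constants that depend only on $s$ and on a parameter $r_0$ introduced in Sec. IV A. They do not depend on $\alpha$, $L$ or $\rho$.

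By Eq. (2), the limit of Eq. (15) holds with

$$
D(\nu)=\alpha\nu^s\int_0^{1/\nu}\frac{t^{s-1}\,dt}{1+t^2}.
$$

The integral over $(0,\infty)$ equals $\pi/(2S)$, and $D$ is increasing. Consequently,

$$
0\le r(\nu)\le1+K\nu^{2-s}\quad(\nu\le1),\qquad\chi(\nu)\le K/\alpha\quad(\nu\ge1).
\tag{18}
$$

Choose $\omega_*=\Omega e^{-L}$ with $L>0$, and put

$$
z=\alpha m^2\omega_*^{s-1}.
$$

Equations (11) and (18) give $G(\omega)\le m^2/\omega+K\omega^{-s}/\alpha$ for $\omega\le1$. The sum in Eq. (17) converges to $\int_0^{\omega_*}jG\,d\omega$. This follows from Eq. (2), because $\omega G_N(\omega)\le1$ and $G_N$ converges locally uniformly on $(0,1]$. Therefore

$$
\limsup_N\langle\Pi_>\rangle^2\le K(1+z)^2\,\frac{\omega_*^{1-s}}{\alpha}\le K(1+z)^2e^{-(1-s)L}.
\tag{19}
$$

### A. Scale-invariant trial state

Fix $r_0\in[0,1]$, and write $\zeta=(2r_0-1)S$ and $c_k=\cosh\pi k$. On $L^2(\mathbb R,dx)$, let $\mathcal B$ be the convolution with Fourier multiplier

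$$
\hat{\mathcal B}(k)=\frac{S+\zeta}{c_k-\zeta}\ \ge\ 0 .
\tag{20}
$$

The multiplier is analytic and exponentially decaying in a strip about the real axis. Its kernel $\beta(x)$ is therefore continuous, positive definite and exponentially decaying.

Put $x=\ln(\omega/\Omega)$. In Eq. (16), take

$$
B_{ll'}=\frac{g_lg_{l'}\,\beta(x_l-x_{l'})}{\sqrt{\omega_lj(\omega_l)\,\omega_{l'}j(\omega_{l'})}}
$$

when both $x_l$ and $x_{l'}$ lie in $(-L,0]$, and take $B_{ll'}=0$ otherwise. This matrix is positive semidefinite.

At fixed $L$, the mode sums in Eq. (16) involve bounded, piecewise continuous kernels, so they converge by Eq. (2). The convergence is uniform in $\nu$, because the sums are equicontinuous and uniformly $O(\nu^{-2})$. One may thus pass to the limit in Eq. (16).

In the limit, $B=\Theta\mathcal B\Theta$, where $\Theta$ projects on $-L<x\le0$. With $y=\ln(\nu/\Omega)$, the vectors $u_\nu$ and $v_\nu$ become the restrictions to the fast modes of

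$$
\sqrt{\tfrac\alpha2\nu^{s-1}}\;U(x-y)\qquad\text{and}\qquad\sqrt{\tfrac\alpha2\nu^{s-1}}\;V(x-y),
$$

where

$$
U(x)=\frac{e^{(1+s)x/2}}{\cosh x},\qquad V(x)=\frac{e^{(s-1)x/2}}{\cosh x}.
$$

Both functions decay exponentially in both directions. For $\nu>0$,

$$
\frac\alpha2\nu^{s-1}\mu(d\nu)=\frac S{\pi^2}\,r(\nu)\,dy .
\tag{21}
$$

The formula $\int e^{px}\,dx/\cosh x=\pi/\cos(\pi p/2)$, valid for $|\mathrm{Re}\,p|<1$, gives

$$
\frac S{\pi^2}|\hat U(k)|^2=\frac{2S}{c_k-S},\qquad\frac S{\pi^2}|\hat V(k)|^2=\frac{2S}{c_k+S}.
\tag{22}
$$

The right side of Eq. (16) is now estimated in five parts. The negative term is discarded in parts (ii)–(iv).

**(i) The trace.** One has

$$
\operatorname{tr}B^2\le L\int\beta^2\,dx=L\int\frac{dk}{2\pi}\,\hat{\mathcal B}^2 .
$$

**(ii) The atom at $\nu=0$.** It contributes

$$
2\alpha m^2\int_{\omega_*}^1\omega^{s-2}\,d\omega\le\frac{2z}{1-s}.
$$

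**(iii) The range $0<\nu<\omega_*$.** By Eqs. (18) and (21), the contribution is at most

$$
K\int_{y<-L}dy\int_{x>-L}dx\;U(x-y)^2\le K .
$$

**(iv) The range $\nu>\Omega$.** If $\alpha\le1$, then $\alpha\nu^{s-1}\le1$, so $|u_\nu|^2\le K$, and $\mu$ has total mass one. If $\alpha>1$, then $\Omega=1$, $|u_\nu|^2\le2\alpha\nu^{-4}$ and $\chi\le K/\alpha$. In both cases the contribution is at most $K$.

**(v) The range $\omega_*\le\nu\le\Omega$.** Restriction to the fast modes can only decrease the norm of $U(\cdot-y)$. With $V_y=V(\cdot-y)$, the norm in the negative term is at least $\|\Theta(1+\mathcal B)\Theta V_y\|$. Furthermore,

$$
\big\|(1+\mathcal B)V_y-\Theta(1+\mathcal B)\Theta V_y\big\|
\le\big\|(1-\Theta)(1+\mathcal B)V_y\big\|+\|1+\mathcal B\|\,\big\|(1-\Theta)V_y\big\| .
$$

The right side decays exponentially with the distance from $y$ to the nearer end of $[-L,0]$. Since $r$ is bounded, these errors integrate to at most $K$. This range thus contributes at most

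$$
L\,\bar r_L\,\frac S{\pi^2}\Big(\|U\|^2-\|(1+\mathcal B)V\|^2\Big)+K .
$$

Adding the five parts and using Eq. (22) gives

$$
\limsup_N\big(-2\ln\langle\Pi_>\rangle\big)\le L\,\ell_{r_0}(\bar r_L)+K(1+z),
\tag{23}
$$

with the affine function

$$
\ell_{r_0}(r)=\int\frac{dk}{2\pi}\left[\hat{\mathcal B}^2+\frac{2rS}{c_k-S}-(1+\hat{\mathcal B})^2\,\frac{2rS}{c_k+S}\right].
\tag{24}
$$

Comparing Eqs. (19) and (23), and using $\ln(1+z)\le z$, gives the central inequality

$$
\boxed{\;(1-s)L\ \le\ L\,\ell_{r_0}(\bar r_L)+K(1+z)\;}
\tag{25}
$$

for all $L>0$ and $r_0\in[0,1]$.

It remains to relate $\ell_{r_0}$ to $\Phi_s$. For $r\in[0,1]$, put

$$
\Sigma_r=1+\frac{2rS}{c_k-S},\qquad I_r=1-\frac{2rS}{c_k+S}>0 .
$$

Equation (20) says that $1+\hat{\mathcal B}=I_{r_0}^{-1}$. Completing the square, the integrand of Eq. (24) equals

$$
\Sigma_r-I_r^{-1}+I_r\big(I_{r_0}^{-1}-I_r^{-1}\big)^2 .
$$

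Also,

$$
\Sigma_r-I_r^{-1}=2rS\left[\frac1{c_k-S}-\frac1{c_k-(2r-1)S}\right],
$$

and the integral of this expression with $dk/2\pi$ is $\Phi_s(r)$. Hence

$$
\ell_{r_0}(r)\ge\Phi_s(r)\quad\text{on }[0,1],\qquad\ell_{r_0}(r_0)=\Phi_s(r_0).
\tag{26}
$$

Thus $\Phi_s$ is concave, and for $0<r_0<1$ the line $\ell_{r_0}$ is its tangent at $r_0$.

### B. The localized phase

This subsection proves Theorem 1.

*The static moment.* The function $\Phi_s$ vanishes at $0$ and $1$ and is positive in between. Choose $r_0$ at its maximum $F(s)$. By Eq. (26), $\ell_{r_0}$ is then the constant $F(s)$. The unknown amplitude drops out of Eq. (25), leaving

$$
K(1+z)\ge\big[1-s-F(s)\big]L .
$$

If $F(s)<1-s$, a choice of $L$ depending only on $s$ forces $z\ge1$. Therefore

$$
m^2\ge\frac{\omega_*^{1-s}}{\alpha}=e^{-(1-s)L}\min\{1,\alpha^{-1}\},
$$

which is Eq. (4).

*The threshold.* In terms of $\zeta$,

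$$
\pi^2F(s)=\max_{|\zeta|\le S}\varphi(\zeta),\qquad\varphi(\zeta)=(S+\zeta)\big[\mathcal J(S)-\mathcal J(\zeta)\big].
$$

Both $\varphi$ and the allowed interval increase with $S$. Hence $F$ is continuous and increasing, with $F(0^+)=0$. The equation $F(s)=1-s$ therefore has a unique root $s_0$, and $F(s)<1-s$ exactly when $s<s_0$.

The root can be located by hand, using $\mathcal J'=(1+\zeta\mathcal J)/(1-\zeta^2)$. One has $\mathcal J(0.4)=2.16288$ and $\mathcal J'(0.4)=2.22042$. The other values needed are:

| $s$ | $S$ | $\mathcal J(S)$ | $\varphi(0.4)$ | $\pi^2(1-s)$ |
|---|---|---|---|---|
| 0.648 | 0.85099 | 4.9292 | 3.4606 | 3.4741 |
| 0.649 | 0.85182 | 4.9447 | 3.4824 | 3.4642 |

The second row shows that $s_0<0.649$.

For the first row, $|\varphi'(0.4)|<0.012$. The integral representation of $\mathcal J$ gives $\mathcal J''>0$ and

$$
\mathcal J'\ge\int_0^\infty\frac{dy}{(\cosh y+1)^2}=\frac13 .
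$$

Thus $\varphi''=-2\mathcal J'-(S+\zeta)\mathcal J''\le-2/3$, and

$$
\max\varphi\le\varphi(0.4)+\tfrac34(0.012)^2<3.461<3.474 .
$$

This proves $s_0>0.648$.

*The spontaneous polarization.* The last step is the trial-state argument of Kaplan, Horsch and von der Linden [16]. For $\delta>0$, let $\phi$ be the projection of $\sigma_z\psi$ on the spectral subspace $\tilde H\le\delta$. Then $\mathcal P_x\phi=-\phi$ and $\|\phi\|^2=\rho_N([0,\delta])$.

The normalized state $(\psi+\phi/\|\phi\|)/\sqrt2$ has $\langle\tilde H\rangle\le\delta/2$ and $\langle\sigma_z\rangle=\|\phi\|$. In a ground state of $H_N-h\sigma_z$, the variational principle therefore gives

$$
-h\langle\sigma_z\rangle\le\langle\tilde H-h\sigma_z\rangle\le\delta/2-h\|\phi\| .
$$

Along a convergent subsequence, $\liminf\|\phi\|\ge m$. Letting $\delta\to0$ gives $\liminf\langle\sigma_z\rangle\ge m$. Every subsequence contains a convergent one, and Eq. (4) holds for all limit points. Theorem 1 follows. ∎

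### C. The critical phase

Suppose $m=0$, so that $z=0$. By Eq. (18), $0\le\bar r_L\le1+K/L$. Every limit point $\bar r$ thus lies in $[0,1]$. Take $r_0=\bar r$ in Eq. (25), divide by $L$, and pass to the limit along the corresponding sequence. Equation (26) gives $1-s\le\Phi_s(\bar r)$, which proves Theorem 2. ∎

For $s\ge s_0$, the allowed amplitudes form an interval

$$
0<r_-(s)\le\bar r\le r_+(s)<1 ,
$$

which shrinks to a point at $s=s_0$. Two consequences hold at arbitrary coupling.

1. If a nonlocalized state has $\chi(\nu)\sim A\nu^{-s'}$ with $A>0$, then $s'=s$. This is the exponent predicted by the renormalization group [4].
2. Such a state cannot saturate the infrared bound. The value $r=1$, which a Gaussian critical point would have, is excluded for every $s$.

As $s\to1$, one has $\mathcal J(S)=2/(1-s)+O(1)$, so Eq. (3) gives

$$
r_-(s)=\frac{\pi^2}{4}(1-s)^2\,\big[1+O(1-s)\big].
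$$

The perturbative fixed point has $\alpha\simeq(1-s)/2$ and $C(\tau)\simeq\tau^{-(1-s)}$ [4,7]. These values give $r\simeq\pi^2(1-s)^2/4$. The lower edge of the window thus matches the predicted amplitude to leading order.

### D. Discussion

The exclusion of $s^*=1/2$ can be checked without the table. For $r_0=0$ one has $B=0$, and

$$
\ell_0(r)=\frac{2s}{\pi}\tan\Big(\frac{\pi s}{2}\Big)\,r .
$$

Equation (25) then proves localization whenever $(2s/\pi)\tan(\pi s/2)<1-s$. At $s=1/2$ this condition reads $1/\pi<1/2$. This unsqueezed choice reaches only $s\approx0.56$. The squeezed trial state does better because it accounts for the decrease of $\Phi_s$ near $r=1$, where the averaged covariances approach those of a pure Gaussian state.

The scale $\Omega$ also suggests an explanation of the estimate in Ref. [9]. This is an interpretation and is not used in the proofs. That calculation has twenty modes per bath and discretization factor two, so its lowest frequency is about $2^{-20}$. It finds $s_c=0.493$ at $\alpha=0.01$ and $s_c=0.541$ at $\alpha=0.02$. The combination $\alpha\,2^{20(1-s_c)}$ equals about $11.3$ and $11.6$ at these two points. A nearly constant value is what one expects if the reported boundary marks a fixed ratio of $\Omega$ to the lowest retained frequency. The boundary would then move as more modes are added, and its proximity to $1/2$ would be accidental.

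The remaining gap to $0.7706(1)$ is not resolved here. One source of loss is Eq. (10), which uses only the curvature of the free vacuum. Additional control of $\ln p$ away from its typical region could improve the threshold.

## V. CONCLUSION

The symmetric two-bath spin-boson model has been proved to be localized at every coupling for $s\le0.648$. Its static moment and spontaneous polarization remain bounded away from zero as $\alpha\to0^+$. The critical phase therefore cannot extend down to $s^*=0.49(1)$ or to the mean-field value $1/2$. Wherever that phase does occur, its averaged low-frequency amplitude lies in an explicit window, strictly between zero and the Gaussian value. Both results follow from one variational inequality for the parity of a bath.
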